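# The operator Fejér–Riesz theorem on real curves, and its sharp degree bound on the line

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove an operator Fejér–Riesz theorem, with an additive degree bound, on every infinite compact semialgebraic subset of a nonsingular real curve. This reduces the truncated matrix moment problem on such sets to finitely many linear matrix inequalities. For a union of $m$ intervals we determine the optimal additive constant up to a factor $O(\log m)$. It lies between $1/(2\omega_*)$ and $C\log(2m)/\omega_*$, where $\omega_*$ is the smallest equilibrium mass of an interval. The logarithm cannot be removed.

## 1. Introduction

Zalar and Zobovič studied matricial Gaussian quadrature with a prescribed atom [ZZ1, ZZ2] and used it to solve the rational truncated matrix moment problem on the line and half-line [ZZ3]. In [ZZ3] they name matrix moment problems on algebraic curves as their further aim. By duality, such a problem on a compact set $K$ asks for degree-bounded certificates for matrix polynomials that are positive semidefinite on $K$.

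### Previous results

- **Scalars.** On subsets of the line there are certificates with no loss of degree [KMS]. Scheiderer proved that nonnegative polynomials on compact nonsingular curves are sums of squares [S03]. He obtained degree bounds explicitly in genus one [S11] and non-effectively in general [S18]. Such bounds fail in higher dimension [S05].
- **Matrices.** Certificates without degree bounds exist on compact semialgebraic subsets of the line [Z]. They also exist on compact nonsingular surfaces [DKMV], hence on compact nonsingular curves. Sun and Zalar [SZ] found optimal degrees for the union of an interval and a point.
- **Operators.** The strongest results are due to Jindal and Zalar [JZ]. On a compact semialgebraic subset of the line or circle, they obtain certificates of degree $\deg F+c$, with $c$ independent of the Hilbert space. They show that $c$ can diverge when an interval shrinks to a point. They also show that $c$ stays bounded inside a fixed interval if all component and gap lengths are bounded below. These theorems do not determine the size of $c$.

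### New results

Hilbert spaces are complex. Let $X\subset\mathbb A^n$ be a nonsingular irreducible real affine curve. A closed semialgebraic set $K\subset X(\mathbb R)$ is *virtually compact* if some complex point at infinity of the smooth completion of $X$ lies outside the closure of $K$. Compact sets have this property.

**Theorem A.** *Let $K\subset X(\mathbb R)$ be infinite and virtually compact. There are $w_1,\dots,w_r\in\mathbb R[X]$, nonnegative on $K$, and an integer $c$ with the following property. For every Hilbert space $\mathcal H$ and every $d$, each Hermitian $F\in B(\mathcal H)\otimes\mathbb R[X]$ of degree at most $2d$ with $F\succeq0$ on $K$ is a finite sum*
$$F=\sum_{i,k}w_iR_{ik}^*R_{ik},\qquad \deg R_{ik}\le d+c .$$

One may substitute scalar certificates for the $w_i$. Thus any finite set of weights that suffices for scalars also suffices for operators, with an additive degree bound. If $K=X(\mathbb R)$ is compact, the weight $1$ suffices, by [S03].

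Now let $K=I_1\cup\dots\cup I_m\subset\mathbb R$, where $m\ge2$, $I_j=[a_j,b_j]$ and $a_1<b_1<\dots<a_m<b_m$. Let $\omega$ be the equilibrium probability measure of $K$, and put
$$\omega_*=\min_j\omega(I_j),\qquad h(x)=-\prod_j(x-a_j)(x-b_j).$$

**Theorem B.**

1. *There is an absolute constant $C$ such that every Hermitian operator polynomial $F\succeq0$ on $K$ can be written $F=R_0^*R_0+hR_1^*R_1$, with both terms of degree at most*
$$\deg F+C\,\frac{\log(2m)}{\omega_*}.$$
2. *For every $K$ there is a quadratic $2\times2$ polynomial $F\succeq0$ on $K$ such that every representation $F=\sum w_kR_k^*R_k$, with arbitrary scalar polynomials $w_k\ge0$ on $K$, has a term of degree at least $2+1/(2\omega_*)$.*
3. *For every $m\ge2$ there is a $K$ for which the bound in (2) improves to $2+\log(2m)/(8\omega_*)$.*

For example, the optimal loss of degree has order $\log(1/\varepsilon)$ on $[0,\varepsilon]\cup[\frac12,1]$, and order $\varepsilon^{-1/2}$ on $[0,\varepsilon]\cup[2\varepsilon,1]$. If $K$ lies in an interval $J$, comparison with the arcsine measure gives $\omega(I_j)\ge 2|I_j|/(\pi|J|)$. So the hypothesis on gap lengths in [JZ] is unnecessary.

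**Corollary C.** *In Theorem A let $K$ be compact, with $e$ boundary points in $X(\mathbb R)$. For a linear map $\Phi$ from $\mathbb R[X]_{\le2d}$ to the Hermitian $p\times p$ matrices, the following are equivalent.*

- (a) *$\Phi$ has a positive matrix-valued representing measure on $K$.*
- (b) *$\Phi$ has a linear extension for which the $r$ block matrices $(\Phi(w_ifg))_{f,g}$ are positive semidefinite. Here $f,g$ run over a basis of $\mathbb R[X]_{\le d+c}$.*
- (c) *$\Phi(f)=\sum_j f(x_j)A_j$ with $x_j\in K$, $A_j\succeq0$ and $\sum\operatorname{rank}A_j\le p(d\deg X+1+e/2)$.*

*If $\Phi$ is interior to the cone defined by (a), any point of $K$ can be prescribed in (c) as a node with a mass of rank $p$.*

For a union of intervals, Theorem B reduces (b) to two block Hankel matrices, using $O(\log(2m)/\omega_*)$ extra moments.

### Method and credit

We factor $F$ through a flat unitary bundle. We then subtract a Hermitian square so that the remainder stays positive and vanishes on a ramification divisor. A trace argument factors the remainder. The estimates are uniform because Hörmander's inequality is the same for all flat unitary bundles.

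This use of flat bundles goes back to [Wi, AD]. The trace argument is Hermite's; see [KS] for its geometric form and [JZ] for a related transfer of positivity. Identity (1) below underlies amplitude amplification [BHMT]. Douglas' lemma at isolated points and weak limits of certificates are also used in [JZ]. The node count in Corollary C follows the scalar argument of [dDK].

## 2. Hermitian squares on a double

Let $\Omega$ be the interior of a compact connected Riemann surface with nonempty boundary. Let $Y$ be its Schottky double, with reflection $z\mapsto\bar z$ and fixed set $Y_{\mathbb R}=\partial\Omega$. Fix $o\in\Omega$, and put $O=o+\bar o$ and $Y^\circ=Y\setminus\{o,\bar o\}$.

Let $g$ be the Green function of $\Omega$ and $G=g(\cdot,o)$. Both are extended evenly to $Y$. The form $\vartheta=2i\,\partial G$ on $\Omega$ extends meromorphically to $Y$, with simple poles at $o,\bar o$ and no others. Locally $\vartheta=dt$ with $|\operatorname{Im}t|=G$. Gradients, Laplacians and the area $dA$ refer to the metric $|\vartheta|$.

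A *flat bundle* will mean the pullback to $Y$ of a flat unitary bundle on $\Omega\cup\partial\Omega$ under the folding map. Thus $E_z=E_{\bar z}$. For a meromorphic map $V$ between flat bundles, $V^\#(z)=V(\bar z)^*$ is again meromorphic.

For $a\in\Omega$, let $B_a$ be the multivalued holomorphic function on $\Omega$ with $|B_a|=e^{-g(\cdot,a)}$. It extends by $B_a^\#B_a=1$ to a meromorphic section of a flat line bundle, with divisor $a-\bar a$.

For a divisor $A$, let $L(A)$ be its Riemann–Roch space. Let $\Sigma(A)$ consist of the matrices $S^\#S$, where $S$ is a rectangular matrix with entries in $L(A)$. In each matrix size this is a closed convex cone, since integration over an arc of $Y_{\mathbb R}$ bounds the Gram matrices.

**Lemma 1.** *Let $A$ be disjoint from $Y_{\mathbb R}$. Let $F=F^\#$ be a $p\times p$ matrix over $L(A+\bar A)$ with $F\succ0$ on $Y_{\mathbb R}$. Then $F=Q^\#Q$, where $Q:\mathbb C^p\to E$ is a meromorphic map into a flat bundle, with poles bounded by $A$.*

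*Proof.* Lift the boundary values of $F$ to the circle bounding the universal cover of $\Omega$. By Wiener–Masani [WM], they equal $Q_0^*Q_0$ with $Q_0^{\pm1}$ bounded and holomorphic, and $Q_0$ is unique up to a constant unitary left factor. Hence $Q_0$ has unitary monodromy.

On $\Omega$ put $Q=Q_0\prod_{a\in\Omega}B_a^{-A(a)}$. On the other half put $Q=(Q^\#)^{-1}F$. The two definitions are bounded near $Y_{\mathbb R}$ and have equal boundary values almost everywhere, so they glue holomorphically. On the second half, the factor $(Q^\#)^{-1}$ cancels the contribution of $\bar A$ to the poles of $F$. ∎

Call a nonconstant meromorphic function $\rho=\rho^\#$ *real-fibered* if $\rho^{-1}(\mathbb R\cup\{\infty\})=Y_{\mathbb R}$. Such functions exist by Ahlfors' theorem [Ah]. Their ramification divisors are symmetric and disjoint from $Y_{\mathbb R}$.

**Lemma 2.** *Let $\rho$ be real-fibered with ramification divisor $R$. If $F=F^\#$ has entries in $L(A+\bar A-R)$ and $F\succeq0$ on $Y_{\mathbb R}$, then $F\in\Sigma(A)$.*

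*Proof.* By Grothendieck's splitting theorem, $\rho_*\mathcal O(A)=\bigoplus_j\mathcal O(k_j)$. Let $e_j$ be a corresponding frame over $\mathbb C$, so that $\rho^{k_j}e_j$ is a frame at $\infty$.

Let $e_j^\vee$ be the dual basis for the trace of $\mathbb C(Y)/\mathbb C(\rho)$. The inverse different is $\mathcal O(R)$. Hence the $e_j^\vee$ frame $\rho_*\mathcal O(R-A)$ over $\mathbb C$, and the $\rho^{-k_j}e_j^\vee$ frame it at $\infty$. Put
$$H_{ij}(t)=\sum_{\rho(z)=t}(e_i^\vee)^\#(z)\,F(z)\,e_j^\vee(z).$$
Traces of sections of $\mathcal O(R)$ are regular, so $H_{ij}$ is a polynomial of degree at most $k_i+k_j$.

Fibers over real points are real, so the block matrix $H$ is positive semidefinite on $\mathbb R$. The matrix Fejér–Riesz theorem gives $H=P^*P$. The diagonal blocks show that the $j$th block column $P_j$ has degree at most $k_j$. Therefore $S=\sum_jP_j(\rho)e_j$ has entries in $L(A)$.

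On a generic fiber, $\sum_je_j^\vee(z)e_j(w)=\delta_{zw}$. This gives $S^\#S=F$ on $Y_{\mathbb R}$, hence everywhere. ∎

Let $T_k,U_k$ be the Chebyshev polynomials. For odd $k\ge3$ put $a=\sin(\pi/2k)$, and define the polynomial $q$ by $\sqrt t\,q(t)=T_k(a\sqrt t)$. Since $T_k(a)=\pm1$ and $1-T_k(s)^2=(1-s^2)U_{k-1}(s)^2$, there is a real polynomial $q_1$ with
$$1-tq(t)^2=(1-t)^2\,q_1(t)^2\,(1-a^2t).\tag{1}$$

**Lemma 3.** *Let $Z$ be a symmetric effective divisor on $Y^\circ$. Suppose every flat bundle $E$ admits a meromorphic map $V$ from a trivial bundle to $E$, with poles bounded by $NO$, such that*
$$VV^\#\preceq MI\ \text{ on }Y_{\mathbb R},\qquad VV^\#\equiv I\pmod Z.\tag{2}$$
*Then there is $k$, depending only on $M$, such that every $F$ as in Lemma 1 splits as $F_0+F_1$ in the following way. With $A'=A+kNO$, we have $F_0\in\Sigma(A')$, the entries of $F_1$ lie in $L(A'+\bar A'-Z)$, and $F_1\succeq0$ on $Y_{\mathbb R}$.*

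*Proof.* Choose $k$ in (1) with $a^2M\le1$. Write $F=Q^\#Q$ and $P=VV^\#$. Take $F_0=S^\#S$ with $S=V^\#q(P)Q$. Then $F_1=Q^\#(I-Pq(P)^2)Q$, and (1) gives both its positivity and its vanishing. ∎

The next lemma will produce $V$. Let $\chi_j:Y^\circ\to[0,1]$ be finitely many smooth symmetric functions with disjoint supports. Suppose $E$ has, near each support, a flat unitary frame compatible with $E_z=E_{\bar z}$. For a tuple $v=(v_j)$ of vectors, put $s_v=\sum\chi_jv_j$.

**Lemma 4.** *Let $Z$ be an effective divisor on $Y^\circ$, let $\lambda>0$, and put $\varphi=(1+\lambda^2G^2)^{1/2}$. Let $\psi$ be subharmonic on $Y^\circ$ with $\varphi+\psi\le C_0+2NG$, where $N\ge1$. Near each point of multiplicity $k>0$ in $Z+\operatorname{div}\vartheta$, assume that all $\chi_j$ are constant and that $\psi\le2k\log|u|+O(1)$ in a centered coordinate $u$. Assume that*
$$\mathcal J=\max_j\lambda^{-2}\int|\nabla\chi_j|^2\varphi^3e^{-\varphi-\psi}\,dA<\infty .$$
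*Then for each $v$ there is a holomorphic section $s$ of $E$ on $Y^\circ$, with poles of order less than $N$ at $o,\bar o$, such that $s\equiv s_v\pmod Z$ and*
$$\int|s-s_v|^2e^{-2NG}\,dA\le e^{C_0}\mathcal J\,|v|^2 .$$

*Proof.* We use Hörmander's estimate on an open Riemann surface, with coefficients in a flat unitary bundle [De]. For $\varphi$ smooth and subharmonic and $\psi$ subharmonic, the equation $\bar\partial\zeta=f\,d\bar t\wedge dt$ has a solution $\zeta=\zeta_0\,dt$ with
$$\int|\zeta_0|^2e^{-\varphi-\psi}dA\le\int\frac{4|f|^2}{\Delta\varphi}e^{-\varphi-\psi}dA,$$
provided the right side is finite.

Here $\Delta\varphi=\lambda^2\varphi^{-3}$. Solve $\bar\partial\zeta=\bar\partial s_v\wedge\vartheta$; the right side of the estimate is at most $\mathcal J|v|^2$. Near the points of $Z+\operatorname{div}\vartheta$ in $Y^\circ$, the form $\zeta$ is holomorphic, and integrability forces it to vanish on that divisor. Take $s=s_v-\zeta/\vartheta$.

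Near $o$ and $\bar o$ there is a coordinate with $|u|=e^{-G}$ and $|\vartheta|=|du/u|$. So the integral bound implies the pole bound. ∎

**Proposition 5.** *There is $N_0=N_0(\Omega,o)$ such that, for every divisor $A$, every matrix $F=F^\#$ over $L(A+\bar A)$ that is positive semidefinite on $Y_{\mathbb R}$, away from its poles, lies in $\Sigma(A+N_0O)$.*

*Proof.* If $F\ne0$, then $\deg A\ge0$. After adding $\operatorname{genus}(Y)\cdot O$ to $A$, the system $|A|$ has no base points. It therefore has a member $A+\operatorname{div}f$ that avoids $Y_{\mathbb R}$. Replacing $F$ by $F/(ff^\#)$, we may assume that $A$ is effective and avoids $Y_{\mathbb R}$. By closedness we may add $\varepsilon I$ and assume $F\succ0$ on $Y_{\mathbb R}$.

Fix a real-fibered $\rho$, and let $Z$ be the part of its ramification divisor in $Y^\circ$. Fix a nonzero meromorphic function $f_0$, regular on $Y^\circ$ and vanishing there on $Z+\operatorname{div}\vartheta$. For each conjugate pair of points of $Z$, choose $\chi_j$ supported in two small discs and equal to $1$ near the pair. Arrange that $\nabla\chi_j$ vanishes near all zeros of $f_0$.

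Apply Lemma 4 with $\lambda=1$ and $\psi=\log|f_0|^2$. The constants $N,C_0,\mathcal J$ do not depend on $E$. The solution minimizing the integral depends linearly on $v$; write it as $s=Vv$. The submean inequality gives $|s|^2\le M|v|^2$ on $Y_{\mathbb R}$, with $M$ independent of $E$. At both points of the $j$th pair, $V$ agrees modulo $Z$ with the projection $v\mapsto v_j$. Thus (2) holds.

Apply Lemma 3. Enlarge $A'$ by a fixed multiple of $O$ to absorb any ramification at $o,\bar o$, and apply Lemma 2 to $F_1$. ∎

## 3. Proof of Theorem A

Let $\bar X$ be the smooth completion of $X$, and let $D$ be the least effective divisor bounding the poles of the coordinates. The ring $\bigoplus_dL(dD)$ is a finite module over the homogeneous coordinate ring. Hence, for some $c_0$ and all $d$,
$$\mathbb C[X]_{\le d}\subset L(dD)\subset\mathbb C[X]_{\le d+c_0}.$$
It therefore suffices to bound pole orders.

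Choose a point at infinity $o\notin\bar K$. Let $\mathcal A\subset\mathbb R[X]$ be the Dedekind domain of real rational functions with poles only at $o$ and its conjugate. By Stone–Weierstrass, $\mathcal A$ is dense in $C(\bar K,\mathbb R)$. In Steps 1 and 2 we assume $\dim\mathcal H<\infty$.

**Step 1: no isolated points.** If $\bar X\setminus\bar K$ is disconnected, then $\bar K=\bar X(\mathbb R)$ and $\bar X$ is the double of the half containing $o$. Proposition 5 applies directly.

Otherwise cut $\bar X$ along $\bar K$, and let $Y$ be the double of $\Omega=\bar X\setminus\bar K$. The inclusion of $\Omega$ extends by reflection to a real holomorphic map $Y\to\bar X$ of degree two, sending $Y_{\mathbb R}$ onto $\bar K$.

Proposition 5, with $A$ the pullback of $dD$, gives $F=S^\#S$ on $Y$. Split $S$ into its even and odd parts under the sheet interchange. Since $F$ is even,
$$F=S_+^\#S_++S_-^\#S_- ,$$
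and $S_+$ descends to $X$.

The real odd functions on $Y$ with poles only over $o$ and its conjugate form an invertible $\mathcal A$-module $\mathcal M$. Choose finitely many $y_i\in\mathcal M$ and real odd functions $y_i'$ with $y_i'\mathcal M\subset\mathcal A$ and $\sum y_iy_i'=1$. Put $\alpha_i=y_iy_i'$ and $\alpha=\sum\alpha_i^2$, and choose $e_i\in\mathcal A$ with $\sum e_i\alpha_i^2=1$.

If $\beta\in\mathcal A$ is close enough to $1/\alpha$ on $\bar K$, the functions $\beta_i=\beta+e_i(1-\beta\alpha)$ are positive on $\bar K$. They satisfy $\sum\beta_i\alpha_i^2=1$, so
$$S_-^\#S_-=\sum_i(\beta_iy_i^2)\,(y_i'S_-)^\#(y_i'S_-).$$
The weights $\beta_iy_i^2\in\mathcal A$ are nonnegative on $K$ and independent of $F$. Each $y_i'S_-$ descends to $X$, with poles bounded by $dD$ plus a fixed divisor at infinity.

**Step 2: isolated points.** Write $K=K_0\cup\{x_1,\dots,x_l\}$, where the $x_k$ are the isolated points. Step 1 gives $F=\sum w_iR_i^*R_i$, with rectangular $R_i$ and fixed $w_i\in\mathcal A$ nonnegative on $K_0$.

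At $x_k$, the matrix $F$ is dominated by the sum of the terms with $w_i(x_k)>0$. Douglas' factorization lemma gives
$$F(x_k)^{1/2}=\sum_iC_{ik}w_i(x_k)R_i(x_k),$$
with $\|C_{ik}\|$ bounded independently of $F$. Put $S_k=\gamma_k\sum_iC_{ik}w_iR_i$, where $\gamma_k\in\mathcal A$ satisfies $\gamma_k(x_j)=\delta_{jk}$. By Cauchy–Schwarz,
$$S_k^*S_k\preceq\gamma_k^2\Big(\sum_i\|C_{ik}\|^2w_i\Big)F\quad\text{on }K_0.$$
Fix the $\gamma_k$ small enough on $K_0$, independently of $F$. Then $F_1=F-\sum S_k^*S_k$ is positive semidefinite on $K_0$ and vanishes at every $x_k$.

By approximation, choose $u\in\mathcal A$ positive on $\bar K_0$, with simple zeros at the $x_k$. Likewise choose a real rational function $u'$, with simple poles at the $x_k$ and other poles only at $o$ and its conjugate, such that $(uu')(x_k)=1$ and $0\le uu'\le1$ on $K_0$. Then
$$F_1=u\,(u'F_1)+(1-uu')F_1 .$$
Apply Step 1 to $u'F_1$ and to $F_1$. The resulting weights $uw_i$ and $(1-uu')w_i$ are nonnegative on all of $K$.

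**Step 3: operators.** Compress $F$ to finite-dimensional subspaces of $\mathcal H$. Integrate the certificates over a compact arc of $K$ on which all nonzero weights are positive. This bounds their Gram matrices uniformly in operator norm. A weak operator cluster point gives positive Gram matrices for $F$, and their square roots give the $R_{ik}$. ∎

## 4. The upper bound on the line

In this section $C$ denotes absolute constants. Take $\Omega=\hat{\mathbb C}\setminus K$ and $o=\infty$. Then $Y$ is the curve $y^2=h(x)$, with sheet interchange $\sigma$, and
$$L(nO)=\mathbb C[x]_{\le n}\oplus y\,\mathbb C[x]_{\le n-m}.$$
If a matrix polynomial lies in $\Sigma(nO)$, taking even parts writes it as $R_0^*R_0+hR_1^*R_1$, with both terms of degree at most $2n$. Put
$$\delta=\pi\omega_*,\qquad\lambda=2\log(2m)/\delta\ \ge\ 2/\delta .$$
We must show that a matrix polynomial $F\succeq0$ on $K$ of degree at most $2d$ lies in $\Sigma(nO)$ for some $n\le d+C\lambda$.

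### 4.1. The comb

Let $J_0,\dots,J_m$ be the components of $\mathbb R\setminus K$ from left to right. The two points of $Y$ over a point of $J_j$ are reflections of each other. Put $\theta_j=\pi\omega(I_1\cup\dots\cup I_j)$, with $\theta_0=0$. These numbers are $\delta$-separated.

The classical comb map $\theta$ (see [EY]) has $\operatorname{Im}\theta=G$. It maps the upper half-plane conformally onto the half-strip $\{0<\operatorname{Re}\theta<\pi,\ \operatorname{Im}\theta>0\}$, with finite vertical slits at $\theta_1,\dots,\theta_{m-1}$ removed. On $J_j$ we have $\operatorname{Re}\theta=\theta_j$. The tips of the slits correspond to points $c_j\in J_j$. The zeros of $\vartheta$ are simple and are the points over $c_1,\dots,c_{m-1}$.

Put $\tau=\operatorname{Re}\theta$. Extend it by $\tau(\bar x)=\tau(x)$ and pull it back to $Y^\circ$. Suppose $a\in[0,\pi]$ and $(a-r,a+r)$ contains no $\theta_j\ne a$. On the *column* $\{|\tau-a|<r\}\subset Y^\circ$, define $t$ as follows:

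- on the upper half-plane in $\Omega$, $t=\theta(x)-a$;
- on the lower half-plane in $\Omega$, $t=a-\overline{\theta(\bar x)}$;
- on the other sheet, $t\circ\sigma=-t$.

The pieces glue to a proper holomorphic map of degree at most two onto the strip $\{|\operatorname{Re}t|<r\}$, with
$$dt=\vartheta,\qquad|\operatorname{Re}t|=|\tau-a|,\qquad|\operatorname{Im}t|=G.\tag{3}$$

For $a=\theta_j$, the part of the column in $\Omega\cup\partial\Omega$ consists of two simply connected pieces joined along $J_j$. It is therefore simply connected. So every flat bundle has a flat unitary frame on this column compatible with the reflection.

**Lemma 6.** *If $\xi\in J_j$, then $|\tau(z)-\theta_j|\,g(z,\xi)\le3\pi G(z)$ for all $z\in\mathbb C\setminus\{\xi\}$.*

*Proof.* Let $\omega_\xi$ be harmonic measure on $K$ from $\xi$. First take $x_0\in J_k$ with $k\ne j$, and let $K'$ be the part of $K$ between $\xi$ and $x_0$. For $0<\mu<g(x_0,\xi)/G(x_0)$ put $v=g(\cdot,\xi)-\mu G$.

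By the maximum principle, the component of $\{v>0\}$ containing $x_0$ contains $\xi$. By symmetry these points are joined by a path in the closed upper half-plane along which $v>0$. This path and its mirror image enclose $K'$, so the minimum principle gives $v\ge0$ near $K'$.

Since $v=0$ on $K'$, the function $v$ is subharmonic near $K'$. Its Riesz measure $\omega_\xi-\mu\omega$ is therefore nonnegative on $K'$, which gives $\mu|\theta_k-\theta_j|/\pi\le1$. Consequently
$$|\tau-\theta_j|\,g(\cdot,\xi)\le\pi G\quad\text{on }\mathbb R\setminus\{\xi\};$$
on $K$ and on $J_j$ the left side vanishes.

In the upper half-plane, the function
$$f(z)=i\int\log\frac{z-s}{z-\xi}\,d\omega_\xi(s)+iG(\xi)$$
has $\operatorname{Im}f=g(\cdot,\xi)$ and $|\operatorname{Re}f|\le\pi$. The harmonic function
$$H=\operatorname{Im}\big((\theta-\theta_j)f\big)=(\tau-\theta_j)\,g(\cdot,\xi)+G\operatorname{Re}f$$
satisfies $|H|\le2\pi G$ on $\mathbb R\setminus\{\xi\}$. It grows at most logarithmically at $\xi$ and $\infty$. By Phragmén–Lindelöf, $|H|\le2\pi G$ throughout the half-plane, and the lemma follows. ∎

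### 4.2. Uniform interpolation

**Lemma 7.** *For any points $\xi_j\in J_j$, $0\le j\le m$, there is a subharmonic function $\psi$ on $Y^\circ$ such that:*

- *$\psi\le\log|x-\xi_j|+O(1)$ near both points over each $\xi_j$;*
- *$\psi\le C+C\lambda G$ everywhere;*
- *$\psi\ge0$ wherever $\min_j|\tau-\theta_j|\ge\delta/4$.*

*Proof.* Put $\eta_j=G(\xi_j)$. Call $j$ *high* if $\eta_j\ge\delta$, and *low* otherwise. Lemma 6 and the separation of the $\theta_j$ give
$$\sum_{j:\,|\tau(z)-\theta_j|\ge\delta/4}g(z,\xi_j)\le C\lambda G(z).\tag{4}$$
At each point, at most one index is omitted from this sum.

Let $j$ be high. On $\Omega\cap\{|\tau-\theta_j|<\delta/2\}$, with $t$ as in (3), we claim that
$$g(\cdot,\xi_j)\le\frac{6\pi G}{\delta}+\log\left|\frac{t+i\eta_j}{t-i\eta_j}\right|.$$
Indeed, the left side minus the right side is subharmonic. It is nonpositive on the boundary by Lemma 6, and it tends to $-\infty$ at infinity. Where $G\le\delta/2$, the logarithm is at most $4G/\delta$.

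Together with (4), this shows that, for a suitable $C$, the function
$$\psi_1=C\lambda G-\sum_{j\text{ high}}g(\cdot,\xi_j)$$
is nonnegative where $G\le\delta/2$ and where $\min_j|\tau-\theta_j|\ge\delta/4$. It vanishes on $Y_{\mathbb R}$ and is subharmonic elsewhere. Hence it is subharmonic on $Y^\circ$.

For the low indices, put $\ell(s)=\log s+(1-s^2)/2$ for $s\le1$ and $\ell(s)=0$ for $s\ge1$. On the column around $\theta_j$ define
$$\kappa_j=\ell(4|t-i\eta_j|/\delta)+\ell(4|t+i\eta_j|/\delta)\le0,$$
and extend it by zero. It is supported in $\{|\tau-\theta_j|\le\delta/4,\ G\le5\delta/4\}$, and $\Delta\kappa_j\ge-64/\delta^2$ as a distribution in $t$.

The subharmonic function $\beta=(1+G^2/\delta^2)^{1/2}$ has $\Delta\beta=\delta^{-2}\beta^{-3}$. So $300\Delta\beta\ge64/\delta^2$ on these disjoint supports. Take $\psi=\psi_1+300\beta+\sum_{j\text{ low}}\kappa_j$. ∎

**Lemma 8.** *There are an absolute constant $M$ and an integer $N\le C\lambda$ with the following property. For every flat bundle $E$, the space of sections holomorphic on $Y^\circ$, with poles of order less than $N$ at $o,\bar o$, has a Hilbert norm such that:*

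- (a) *$|s(z)|\le\|s\|$ for $z\in Y_{\mathbb R}$;*
- (b) *for any $\xi_j\in J_j$ and $v_j\in E_{\xi_j}$, $0\le j\le m$, some $s$ with $\|s\|^2\le M\sum|v_j|^2$ takes the value $v_j$ at both points over $\xi_j$, for all $j$.*

*Proof.* Fix an even smooth function $\chi:\mathbb R\to[0,1]$, equal to $1$ on $[-\frac14,\frac14]$ and supported in $(-\frac12,\frac12)$. Put $\chi_j=\chi((\tau-\theta_j)/\delta)$.

Let $\psi^\xi$ and $\psi^c$ be given by Lemma 7 for the points $\xi_j$ and $c_j$, with $c_0\in J_0$ and $c_m\in J_m$ arbitrary. Apply Lemma 4 with $\psi=2\psi^\xi+2\psi^c$, and with $Z$ the sum of the points over the $\xi_j$. We can take $C_0$ absolute and $N\le C\lambda$, independently of $\xi$. Since $\psi\ge0$ on the support of $\nabla\chi_j$, (3) gives
$$\mathcal J\le\frac{C}{\lambda^2\delta}\int_0^\infty(1+\lambda^2s^2)^{3/2}e^{-\lambda s}\,ds\le\frac{C}{\lambda^3\delta}\le\frac C{\lambda^2}.$$
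Thus (b) holds for the quotient Hilbert norm
$$\|s\|^2=\min_v\Big(|v|^2+\lambda^2\int|s-s_v|^2e^{-2NG}dA\Big),$$
which does not depend on $\xi$.

For (a), let $z\in Y_{\mathbb R}$. If $|\tau(z)-\theta_j|<1/\lambda$ for some $j$, use the column with $a=\theta_j$, $r=\delta$. Otherwise use $a=\tau(z)$, $r=1/\lambda$. In either case the strip contains the disc of radius $1/\lambda$ about $t(z)$.

The preimage $U$ of this disc has area at most $2\pi/\lambda^2$, and $G\le1/\lambda$ on $U$. The sum of $|s|^2$ over the fibers of $t$ is subharmonic. Therefore
$$|s(z)|^2\le\frac{\lambda^2}{\pi}\int_U|s|^2dA\le C\|s\|^2.$$
Rescaling the norm finishes the proof. ∎

The solution of minimal norm in (b) is linear in $v$. It gives a map $V$ satisfying (2), with $Z$ the sum of the points over the $\xi_j$.

### 4.3. Line bundles

**Lemma 9.** *If $v\in\mathbb R[x]$ has degree at most $2n$ and $|v|\le1$ on $K$, then $2+4M-v\in\Sigma((n+N)O)$.*

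*Proof.* Let $E$ be the flat line bundle whose sections $s$ make $B_\infty^ns$ single-valued. Let $s_i$ be an orthonormal basis of the space in Lemma 8. Write the odd part of $B_\infty^ns_i$ as $yp_i(x)$, and put $u=h\sum p_i^*p_i\in\Sigma((n+N)O)$.

For $z$ over a real point $x$, the number $|u(x)|$ is the squared norm of the functional
$$s\mapsto\tfrac12\big((B_\infty^ns)(z)-(B_\infty^ns)(\sigma z)\big).$$
Lemma 8(a) gives $u\le1$ on $K$. Over $x\in\mathbb R\setminus K$, the two values of $|B_\infty^n|$ are $e^{\pm nG(x)}$. So Lemma 8(b) gives $-u\ge\sinh^2(nG)/M$ there.

The Bernstein–Walsh inequality gives $|v|\le e^{2nG}\le2+4\sinh^2(nG)$. Hence $2+4M-v-4Mu$ is nonnegative on $\mathbb R$. It has degree at most $2(n+N)$, so it lies in $\Sigma((n+N)O)$. ∎

**Lemma 10.** *Every flat line bundle $E$ has finitely many sections $f_i$, holomorphic on $Y^\circ$ and with poles of order at most $C\lambda$, such that $\sum f_i^\#f_i=1$.*

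*Proof.* For $1\le k<m$, the monodromy of $B_\xi$ around $I_1\cup\dots\cup I_k$ is $\exp(2\pi i\,\omega_\xi(I_1\cup\dots\cup I_k))$, for a suitable orientation. These loops form a basis of $H_1(\Omega)$. As $\xi$ crosses $J_j$, this harmonic measure changes by $-\delta_{jk}$.

Put $B_\xi=1$ when $\xi$ is an endpoint, and identify the two ends of each bounded gap. The monodromy of $\Theta=\prod_{j=1}^{m-1}B_{\xi_j}$, with $\xi_j\in\bar J_j$, then defines a map of degree $\pm1$ between $(m-1)$-tori. This map is onto, so we can choose the $\xi_j$ to make $\Theta$ a section of $E$.

Let $\Pi=\prod(x-\xi_j)$, omitting endpoints. The section $f_0=\Pi\Theta$ has poles bounded by $mO$ and satisfies $f_0^\#f_0=\Pi^2$. Note that $m\le1/\omega_*\le C\lambda$.

By (2), there is a sum $v=\sum s_i^\#s_i$ of squares of sections of $E$, with poles of the $s_i$ bounded by $NO$, such that $v\le M$ on $Y_{\mathbb R}$ and $v=1$ over the zeros of $\Pi$.

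Under the folding map, $\sigma$ becomes complex conjugation of $\Omega$, which acts as $-1$ on $H_1(\Omega)$. Hence $s_i^\#\circ\sigma$ is again a section of $E$. We may therefore replace $v$ by $(v+v\circ\sigma)/2$. Now $v$ is a real polynomial of degree at most $2N$, and $\Pi$ divides $1-v$.

Choose an absolute $k$ in (1) with $a^2M(2+4M)\le1$. Then
$$1=v\,q(v)^2+\Big(\frac{(1-v)q_1(v)}{\Pi}\Big)^2(1-a^2v)\,f_0^\#f_0 .$$
By Lemma 9, $1-a^2v\in\Sigma(2NO)$. Expanding the right side proves the lemma. ∎

### 4.4. Proof of Theorem B(1)

First let $F\succ0$ on $K$ be a matrix polynomial of degree at most $2d$, and assume that all $\omega(I_j)$ are rational. Let $Z$ be the zero divisor of $\vartheta$. Lemmas 8 and 3 give $F=F_0+F_1$, where, for some $n\le d+C\lambda$:

- $F_0\in\Sigma(nO)$;
- $F_1$ has entries in $L(2nO-Z)$ and is positive semidefinite on $Y_{\mathbb R}$.

By rationality, $B_\infty$ has finite monodromy. It becomes single-valued on a connected, finite, unramified cyclic cover $\Omega'$ of $\Omega$. On the double $Y'$ of $\Omega'$, the function $\rho=i(1+B_\infty)/(1-B_\infty)$ is real-fibered. The zeros and poles of $B_\infty$ are simple, and $dB_\infty=iB_\infty\vartheta$. So the ramification divisor of $\rho$ is exactly the pullback of $Z$.

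Lemma 2 gives $F_1=S^\#S$ on $Y'$, with poles of $S$ bounded by the pullback of $nO$. Decompose $S=\sum S_\alpha$ according to the characters of the deck group. Averaging over that group gives $F_1=\sum S_\alpha^\#S_\alpha$.

Each $S_\alpha$ is a matrix of sections of a flat line bundle $E_\alpha$ on $Y$. Lemma 10 for $E_\alpha^{-1}$ gives
$$S_\alpha^\#S_\alpha=\sum_i(f_iS_\alpha)^\#(f_iS_\alpha),$$
where the $f_iS_\alpha$ are single-valued on $Y$, with poles of order at most $d+C\lambda$. This is the required bound. It does not involve the degree of the cover.

Unions of $m$ intervals with rational equilibrium masses are dense [To], and the masses depend continuously on the endpoints. For general $K$ and $F\succeq0$, apply the result to $F+\varepsilon I$ on nearby such sets. Integration over a fixed compact interval in the interior of $K$ bounds the Gram matrices, so we may pass to the limit.

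Step 3 of Section 3 extends the result to operators. The operator Fejér–Riesz theorem [Ro] then writes each of the two sums of squares as a single square. ∎

## 5. The lower bounds

**Lemma 11.** *Let $I=[a,b]$ be a component of $K$. There is a real symmetric quadratic $2\times2$ polynomial $F\succeq0$ on $K$ with the following property. If $F=\sum w_kR_k^*R_k$, with $w_k\ge0$ on $K$ and all terms of degree at most $n$, then some $P\in\mathbb R[x]$ satisfies*
$$\deg P\le2(n-2),\qquad|P|\le1\text{ on }K,\qquad P(a)=-1,\quad P(b)=1.\tag{5}$$

*Proof.* Let $J_-$ and $J_+$ be the components of $\mathbb{RP}^1\setminus K$ adjacent to $a$ and $b$. Their closures are disjoint. Choose linear polynomials $\ell_1,\ell_2$ vanishing at the ends of $J_+$, so that $g_+=\ell_1\ell_2$ is negative exactly on $J_+\cap\mathbb R$. Then $\ell_1/\ell_2$ maps $J_-$ onto an interval $(u^2,v^2)$ with $0<u<v$. Put
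$$\alpha=\frac{\ell_1+uv\ell_2}{u+v},\qquad g_-=\alpha^2-g_+=\frac{(\ell_1-u^2\ell_2)(\ell_1-v^2\ell_2)}{(u+v)^2},\qquad F=\begin{pmatrix}\alpha\ell_2&g_+\\g_+&\alpha\ell_1\end{pmatrix}.$$
On $K$, the diagonal entries and $\det F=g_+g_-$ are nonnegative. So $F\succeq0$ on $K$.

Let $W$ be the sum of those terms for which $w_k$ vanishes to odd order at $a$. Then $0\preceq W\preceq F$ on $K$, and $W(a)=0$. On the smooth conic $s^2=g_+(x)$, put $\mathbf e=(s,\ell_2)^T$ and
$$f=\frac{\mathbf e^TW\mathbf e}{\mathbf e^TF\mathbf e},\qquad\text{where}\quad\mathbf e^TF\mathbf e=2\ell_2s^2(\alpha+s).$$
Over $K$ we have $0\le f\le1$. The zeros of the denominator lie over the ends of $J_\pm$. Each is a limit of points over $K$, so none is a pole of $f$. Hence $f=f_0(x)+sf_1(x)$ with real polynomials $f_0,f_1$.

Since $(\alpha+s)(\alpha-s)=g_-$ has degree two, $f=O(|x|^{n-2})$ at infinity. Define
$$P=1-2\big(f(x,s)-f(x,-s)\big)^2=1-8g_+f_1^2 .$$
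All of (5) is now clear except $P(a)=-1$.

There are two points over $a$. At one of them $\alpha+s\ne0$, and there $f=0$. At the other, $\mathbf e^TF\mathbf e$ has a simple zero in $x-a$. Each term $w_k|R_k\mathbf e|^2$ of $\mathbf e^T(F-W)\mathbf e$ has even order there and is dominated by $\mathbf e^TF\mathbf e$ on $I$. Its order is therefore at least two, so $f=1$ at this point. Thus $P(a)=-1$. ∎

*Proof of Theorem B(2).* Choose $I$ with $\omega(I)=\omega_*$. Let $G_0$ be the Green function of the complement of $[-1,1]$ with pole at infinity. By the maximum principle, $G_0\circ P\le(\deg P)\,G$. Normal derivatives on $K$ give the Bernstein-type inequality (compare [To])
$$\frac{|P'|}{\sqrt{1-P^2}}\le\pi(\deg P)\frac{d\omega}{dx}\quad\text{almost everywhere on }K.$$
Integrating over $I$ gives $1\le\omega_*\deg P\le2(n-2)\omega_*$. ∎

*Proof of Theorem B(3).* We construct a set on which (5) forces $P$ to have many zeros.

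**Parameters.** We choose numbers $\gamma_k\in[1,2]$ and positive integers $n_k$. Write $\Gamma_k=\sum_{i\le k}\gamma_i$, $N_k=\sum_{i\le k}n_i$ and $r_k=N_k/\Gamma_k$. Start with $\gamma_1=n_1=1$. Given $r_{k-1}\ge1$, choose $\gamma_k$ and $n_k$ with $r_{k-1}\gamma_k=n_k-\frac12$. Then
$$r_k=r_{k-1}+\frac1{2\Gamma_k}\ge r_{k-1}+\frac1{4k},\qquad\text{so}\qquad r_m>\tfrac14\log(2m).\tag{6}$$

Put $u_1=v_1=0$. For $k\ge2$ choose $u_k>2n_ku_{k-1}$, and define $v_k<u_k$ by
$$\gamma_k(u_k-v_k)=\sum_{i<k}\gamma_i(u_k-u_i).\tag{7}$$
For large $T$, let $I_1=[0,1]$ and $I_k=[T^{u_k},T^{u_k}+T^{v_k}]$ for $k\ge2$.

**Equilibrium masses.** Among probability measures with masses $\mu_k$ on $I_k$, the maximum of $\iint\log|x-x'|$ is $\mathcal E(\mu)\log T+O(1)$, uniformly in $\mu$, where
$$\mathcal E(\mu)=\sum_kv_k\mu_k^2+2\sum_{i<k}u_k\mu_i\mu_k=u_m-\sum_k(u_k-v_k)\mu_k^2-\sum_{k<m}(u_{k+1}-u_k)(\mu_1+\dots+\mu_k)^2.$$
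The second expression shows that $\mathcal E$ is strictly concave on the simplex. By (7), all partial derivatives of the first expression agree at $\mu_k=\gamma_k/\Gamma_m$. Hence $\omega(I_k)\to\gamma_k/\Gamma_m$ and $\omega_*\to1/\Gamma_m$ as $T\to\infty$.

**Counting zeros.** Let $P$ satisfy (5) for $I_1$, and suppose $\deg P<N_m$. We show by induction that, for large $T$, $P$ has at least $N_k$ zeros in $|z|\le2T^{u_k}$. For $k=m$ this is a contradiction. For $k=1$ there is a zero in $[0,1]$.

Assume the claim for $k-1$. Let $\nu$ be the number of zeros in $|z-T^{u_k}|\le T^{u_k}/2$; it suffices to show $\nu\ge n_k$. Implied constants below are independent of $T$ and $P$. Choose $x'\in I_k$ at distance $\gtrsim T^{v_k}$ from every zero. Since $|P(0)|=1$,
$$1\ge|P(x')|=\prod_{P(z)=0}\frac{|z-x'|}{|z|}\gtrsim T^{\,N_{k-1}(u_k-u_{k-1})-\nu(u_k-v_k)}.$$
Here each zero outside the two discs contributes a factor $\gtrsim1$.

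By (7), $u_k-v_k\le u_k\Gamma_{k-1}/\gamma_k$. So if $\nu\le n_k-1$, the exponent is at least
$$\frac{u_k\Gamma_{k-1}}{\gamma_k}\Big[\big(n_k-\tfrac12\big)\Big(1-\frac{u_{k-1}}{u_k}\Big)-(n_k-1)\Big]>0,$$
which is impossible for large $T$. This completes the induction.

Thus $2(n-2)\ge N_m=r_m\Gamma_m$. By (6), this exceeds $\log(2m)/(4\omega_*)$ for large $T$. ∎

## 6. Proof of Corollary C

For $F=\sum f_jF_j$ put $\langle\Phi,F\rangle=\sum\operatorname{tr}(\Phi(f_j)F_j)$. The maps satisfying (a) form a convex cone $\mathcal C$. It is closed because $K$ is compact, and it has interior points because $K$ is infinite. Its dual cone consists of the $F$ of degree at most $2d$ with $F\succeq0$ on $K$.

The implications (c)⇒(a)⇒(b) are immediate. Under (b), the extension is nonnegative on every certificate in Theorem A. So $\Phi\in\mathcal C^{**}=\mathcal C$, which is (a).

Now let $\Phi$ be interior to $\mathcal C$, and let $x_0\in K$. For small $\varepsilon>0$, maximize $\operatorname{tr}A$ subject to $A\succeq\varepsilon I$ and $\Phi-A\operatorname{ev}_{x_0}\in\mathcal C$. The feasible set is compact; let $A_0$ be a maximizer. Slater's condition holds, so there is $F\in\mathcal C^*$ with
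$$\operatorname{tr}A+\langle\Phi-A\operatorname{ev}_{x_0},F\rangle\le\operatorname{tr}A_0\qquad\text{for all }A\succeq\varepsilon I.$$
It follows that $F(x_0)\succeq I$ and $\langle\Phi-A_0\operatorname{ev}_{x_0},F\rangle=0$.

Hence any measure representing $\Phi-A_0\operatorname{ev}_{x_0}$ is supported on the zeros of $\det F$, and its mass at $x$ has rank at most $\dim\ker F(x)$. The nonzero function $\det F$ has at most $2dp\deg X$ zeros, counted with multiplicity. Its order at $x$ is at least $\dim\ker F(x)$. At interior points of $K$, positivity makes the order at least twice that number.

These ranks therefore sum to at most $dp\deg X+pe/2$. Adding the mass $A_0\succ0$ at $x_0$ proves (c) with the prescribed node.

Finally, the set of maps satisfying (c) is closed, since $K$ is compact and the masses are bounded by $\Phi(1)$. So it contains all of $\mathcal C$. ∎

**Remark.** By normalization, every compact semialgebraic set of dimension one is a finite union of points and polynomial images of sets as in Corollary C. Its matrix moment cone is the sum of the images of their moment cones. Thus on singular and reducible curves, too, the truncated matrix moment problem on a compact semialgebraic set is a semidefinite feasibility problem whose scalar coefficients do not depend on $p$.
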